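\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\title{Universal scaling laws of a differential equation\\ for linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time that the Faybusovich flow needs to solve a random linear
program with $n$ variables and $m$ constraints. For Gaussian data, Ben-Hur,
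Feinberg, Fishman and Siegelmann found the limiting distribution of the
convergence rate, and this distribution was conjectured to be universal. We
prove that it holds for every even distribution of finite variance, discrete
ones included, conditionally on a nondegenerate optimum. The ratio $m/n$ need
not be fixed. We also show that evenness cannot be dropped: the formula fails
for a bounded distribution with mean zero and a continuously differentiable
density. Finally, we compute the scaling function of the computation time at
every precision, and prove that it is universal too. For fixed $m/n$ and
polynomial precision the time is of order $n^{3/2}$, which disproves the
conjectured order $n\log n$.
\end{abstract}

\section{Introduction}

An analog computer can be modeled by a differential equation whose parameters
are the input and whose attracting fixed point is the output. The cost of a
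computation is the time needed to come close to that point. A basic example is
the flow of Faybusovich \cite{Fay} for linear programming (LP). With real
inputs this time is unbounded, so one asks for its distribution over an
ensemble of instances.

Ben-Hur, Feinberg, Fishman and Siegelmann \cite{BFFS,BFFS2} considered LP
problems with $n$ variables, $m$ constraints and independent $N(0,\sigma^2)$
data. Their main result \cite[Theorem 4.1]{BFFS} concerns the convergence rate
$\Delta_{\min}$. When $n\to\infty$ with $m/n\in(0,1)$ fixed, and given that an
optimal solution exists,
\begin{equation}\label{law}
\cP(\Delta_{\min}>\Delta)= e^{x_\Delta^2}\erfc(x_\Delta)+o(1),
\qquad x_\Delta=\frac{(n-m)\Delta}{\sigma\sqrt{\pi m}} .
\end{equation}
From simulations they conjectured that two further quantities, the barrier
$\beta_{\max}$ and the computation time $T$, have limit laws on the scales $m$
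and $m\log m$.

Avizrats, Feinberg and Fishman \cite{AFF,AFF2} simulated several other even
distributions. They conjectured that the scaling functions and scale factors
are universal in a large class of distributions with zero mean and finite
variance. They also asked whether ``diluted'' ensembles, which have an atom at
zero, form a different universality class. As far as we know, (\ref{law}) has
not been proved for any non-Gaussian i.i.d.\ ensemble, and the laws of
$\beta_{\max}$ and $T$ have not been found for any ensemble. Convergence bounds
for this flow, and for the equivalent entropic regularization of LP, are given
in \cite{CSM,Weed,MCM}. Those bounds are expressed through quantities of the
individual instance, and do not give their distribution.

In this paper we obtain three results.

First, (\ref{law}) holds for every even distribution of finite nonzero variance
(Theorem \ref{main}). No density and no higher moment is needed, and the sizes
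need only satisfy
\begin{equation}\label{range}
m\to\infty,\qquad n-m\to\infty,\qquad \log n=o(m).
\end{equation}
As in \cite{BFFS}, the optimum is required to be nondegenerate. With this
convention the diluted ensembles belong to the Gaussian class.

Second, in the same generality we find the limit law of $T$ for every precision
$\epsilon$ (Theorem \ref{time}). For fixed $m/n$ its scale is
$m^{3/2}+m^{1/2}|\log\epsilon|$, and (\ref{law}) corresponds to the extreme
case $|\log\epsilon|\gg m$. The Gaussian barrier has scale $m\sqrt{\log m}$.
Thus both conjectured scales are too small. The quantity $T$ was introduced in
\cite{BFFS} as a heuristic estimate. For $\epsilon\le n^{-4}$ we prove that the
actual arrival time of the flow, started from the entropic center, has the same
limit law.

Third, zero mean and finite variance alone do not imply (\ref{law}), even for
bounded data with a $C^1$ density and with $m/n$ converging in $(0,1)$
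(Theorem \ref{counter}).

Our proofs use several ideas from random matrix theory. Nguyen and Vu
\cite{NV}, using a projection argument of Tao and Vu \cite{TV}, proved that the
normal to a subgaussian random hyperplane has asymptotically Gaussian
coordinates. We adapt that argument to finite variance. We use the least common
denominator method of Rudelson and Vershynin \cite{RV}, in the heavy-tailed
forms of \cite{RT,Liv}. The use of this method to obtain asymptotically exact
Gaussian small ball probabilities appears in the work of Sah, Sahasrabudhe and
Sawhney \cite{SSS}.

Section 2 describes the flow. Section 3 defines the ensembles and removes the
conditioning on optimality. Sections 4, 5 and 6 contain the three results in
turn, and Section 7 discusses what remains open. Two lemmas stated in Section 4
are proved in the appendices.

\section{The flow and its measures of complexity}

We consider the problem
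\begin{equation}\label{LP}
\max\{c^Tx:\ Ax=b,\ x\ge0\},\qquad A\in\R^{m\times n},
\end{equation}
and put $k=n-m$. A set $\cB$ of $m$ column indices splits the data as $A=(N,B)$
and $c=(y,z)$, where $B$ and $z$ belong to $\cB$. The index $j$ runs over the
$m$ basic columns and $p$ over the $k$ others. If $B$ is invertible, set
\begin{equation}\label{uwd}
u=B^{-1}b,\qquad w=B^{-T}z,\qquad d_p=w^TN_p-y_p .
\end{equation}
We call $\cB$ \emph{strictly optimal} if all $u_j$ and all $d_p$ are positive.
On the feasible set $c^Tx=z^Tu-\sum_pd_px_p$. Hence a strictly optimal $\cB$ is
the support of the unique optimal solution $x^*=(0,u)$, and there is at most one
such set. In the rest of this section we assume that it exists.

The Faybusovich flow is
\begin{equation}\label{flow}
\dot x=\bigl[\mathsf X-\mathsf XA^T(A\mathsf XA^T)^{-1}A\mathsf X\bigr]c,
\qquad \mathsf X=\mathrm{Diag}(x).
\end{equation}
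Following \cite{BFFS}, we define the rates, the barriers and the computation
time at precision $\epsilon\in(0,1]$ by
\begin{equation}\label{defs}
\Delta_p=d_p,\qquad \beta_p=(B^{-1}N_p)^T\log u,\qquad
T=\max_p\frac{\beta_p+|\log\epsilon|}{\Delta_p},
\end{equation}
all computed for the strictly optimal set. Functions of vectors act
coordinatewise. We write $\Delta_{\min}=\min_p\Delta_p$ and
$\beta_{\max}=\max_p\beta_p$.

These quantities do not involve the initial point. When we speak of the
trajectory itself, we start it at the \emph{entropic center}, the minimizer of
$\Phi(x)=\sum_i(x_i\log x_i-x_i)$ on the feasible set. Then $x(t)$ is the
feasible minimizer of $\Phi(x)-tc^Tx$ (see also \cite{MCM}). Indeed, the
feasible set contains positive points, so this minimizer is positive and
$\log x(t)-tc$ lies in the row space of $A$. Differentiating this relation and
$Ax(t)=b$ gives (\ref{flow}). Comparison with $x^*$ gives
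$t\sum_p\Delta_px_p(t)\le\Phi(x^*)+n$, so $x(t)\to x^*$. Eliminating the
Lagrange multipliers yields
\begin{equation}\label{formal}
\log x_p(t)=-\Delta_pt+(B^{-1}N_p)^T\log x_\cB(t).
\end{equation}
This is the formal solution of \cite{Fay,BFFS}. The term due to the initial
point, which is neglected in \cite{BFFS}, vanishes for the entropic center. The
\emph{arrival time} is
\[
\tau=\min\{t\ge0:\ x_p(t)\le\epsilon\ \text{for all }p\}.
\]

\section{The probabilistic model}

The entries of $(A,b,c)$ are independent copies of a random variable $\xi$ with
mean zero and variance $\sigma^2\in(0,\infty)$. Its law does not depend on $m$
or $n$. We call $\xi$ \emph{even} if $\xi$ and $-\xi$ have the same law. We
condition on the event
\[
\cE=\{\text{a strictly optimal set exists}\}.
\]
If $\xi$ has no atoms, then almost surely every $B$ is invertible and no $u_j$
or $d_p$ vanishes. In that case $\cE$ agrees, up to a null set, with the event
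that (\ref{LP}) has a bounded optimal solution.

\begin{remark}
When there are atoms, degenerate instances have to be excluded. The event
$b=0,\ c=0$ has probability $\cP(\xi=0)^{m+n}$. For fixed $m/n\ne1/2$ and
$\cP(\xi=0)$ close to one, this is exponentially larger than $\cP(\cE)$ in an
even ensemble, by the next lemma.
\end{remark}

For even $\xi$ the conditioning can be removed by reflections. This is the
argument of \cite[Section 3]{BFFS}, whose extension to even laws was noted in
\cite{AFF}; the idea goes back at least to Wendel \cite{Wen}. We need a version
that also follows the barriers.

Fix $\cB$ and take unconditioned data. Let $\cG$ be the event that $B$ is
invertible and no $u_j$ or $d_p$ is zero. Put $\ell(t)=\sgn(t)\log|t|$, with
$\ell(0)=0$, and
\begin{equation}\label{DH}
h=B^{-T}\ell(u),\qquad D_p=\frac{d_p}{\sqrt m},\qquad H_p=\frac{h^TN_p}{m}.
\end{equation}
If $B$ is singular, we set all of these, as well as $u$ and $w$, equal to zero.

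\begin{lemma}\label{gauge}
Let $\xi$ be even. Then $\cP(\cE)=\binom nm2^{-n}\cP(\cG)$. The joint law given
$\cE$ of the quantities $x_j^*$, $\Delta_p$, $\beta_p$ and
$\|B^{-1}N\|_{HS}$ at the optimum is the joint law given $\cG$ of
\[
|u_j|,\qquad \sqrt m\,|D_p|,\qquad m\sgn(D_p)H_p,\qquad \|B^{-1}N\|_{HS}
\]
for the fixed set $\cB$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be diagonal sign matrices. The map
$(B,z,N,y)\mapsto(BQ,Qz,NQ',Q'y)$ preserves the law of the data and the event
$\cG$. It sends $(u,w,d)$ to $(Qu,w,Q'd)$. On $\cG$ exactly one of these $2^n$
maps makes $\cB$ strictly optimal, namely the one with $Q_{jj}=\sgn u_j$ and
$Q'_{pp}=\sgn d_p$. After this map the $p$th barrier is
$\sgn(d_p)(B^{-1}N_p)^T\ell(u)=m\sgn(D_p)H_p$. Summing over the maps proves the
claim for the event that $\cB$ is strictly optimal, whose probability is
$2^{-n}\cP(\cG)$. The $\binom nm$ such events are disjoint, and are exchanged by
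permutations of the columns.
\end{proof}

Multiplying all data by a positive constant multiplies the $\Delta_p$ by that
constant, divides $T$ and $\tau$ by it, and leaves the $\beta_p$ unchanged. We
therefore take $\sigma=1$ in the lemmas and proofs of Sections 4 and 5 and in
the appendices.

\section{The distribution of $\Delta_{\min}$ in even ensembles}

We write $\bxi$ for a vector of independent copies of $\xi$, and $G,G'$ for
independent standard Gaussian variables. The positive constants $C$ and $c_0$
may change from line to line. The notation $O_P(a)$ means that the ratio to $a$
is tight, and $\Rightarrow$ denotes convergence in law.

\subsection{Small ball estimates}

We use three known results. They hold for matrices with i.i.d.\ entries of mean
zero and variance one, for all large $d$, with constants depending on the law
of the entries.
\begin{itemize}
\item[(F1)] The least singular value of a $d\times d$ matrix is at most
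$t/\sqrt d$ with probability at most $Ct+e^{-c_0d}$ \cite[Theorem B]{RT}.
\item[(F2)] Let $v$ be a unit vector orthogonal to the columns of a
$d\times(d-1)$ matrix. With probability at least $1-Ce^{-c_0d}$,
\[
\dist(\theta v,\mathbb Z^d)\ge c_0\min(|\theta|,\sqrt d)
\qquad\text{for all }|\theta|\le e^{c_0d}.
\]
This is the exponential lower bound on the least common denominator of a random
normal \cite[Section 5]{RT}.
\item[(F3)] The distance from $\bxi\in\R^d$ to the column span of an
independent $d\times(d-3)$ matrix is at most $t$ with probability at most
$Ct^3+e^{-c_0d}$ (\cite{Liv}; see also \cite[Theorem 1.1]{Fer}).
\end{itemize}
We also use an elementary fact:
\begin{equation}\label{UI}
\text{the variables $(v^T\bxi)^2$ with $\|v\|=1$, in all dimensions, are uniformly integrable.}
\end{equation}
To see this, write $\xi$ as a bounded centered variable plus a centered variable
of small variance. The first part contributes a sum with bounded fourth moment,
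and the second a sum with small second moment.

Let $\phi$ be the characteristic function of $\xi$, and let $\bar\xi$ be the
difference of two independent copies of $\xi$. For a vector $x$ put
\[
\Psi(x)=\sum_i\frac{1-|\phi(x_i)|^2}2=\sum_i\E\sin^2(x_i\bar\xi/2).
\]
Since $t\le e^{-(1-t^2)/2}$ on $[0,1]$, for every set $J$ of indices we have
\begin{equation}\label{prod}
\prod_{i\notin J}|\phi(x_i)|\le e^{|J|/2-\Psi(x)}.
\end{equation}
Also $\sqrt\Psi$ is subadditive and $\Psi(x)\le\|x\|^2/2$, so
\begin{equation}\label{sub}
\Psi(x+x')\ge\tfrac12\Psi(x)-\tfrac12\|x'\|^2 .
\end{equation}

Call a unit vector $v\in\R^d$ \emph{regular} if
$\Psi(\theta v)\ge c_*\min(\theta^2,d)$ for all $|\theta|\le e^{c_*d}$. If
$c_*>0$ is small enough, the vectors in (F2) are regular for large $d$. This
follows from $|\sin\pi t|\ge2\dist(t,\mathbb Z)$, on restricting $|\bar\xi|$ to
a compact subinterval of $(0,\infty)$ that has positive probability. For regular
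$v$, Esseen's inequality and (\ref{prod}) give
\begin{equation}\label{smallball}
\cP(|v^T\bxi|\le t)\le C(t+e^{-c_*d}),\qquad t\ge0 .
\end{equation}

The vector $(w,-1)$ is orthogonal to the $m$ vectors $(B_j,z_j)\in\R^{m+1}$.
Its direction is therefore regular, except with exponentially small probability.
In particular $\cP(d_p=0)\le Ce^{-c_0m}$.

Next let $v$ be a unit normal to the columns of $B$ other than $B_j$. If $B$ is
invertible, then $v^Tb=u_j\,v^TB_j$. Apply (\ref{smallball}) to $b$,
conditionally on $B$, and use $\E|v^TB_j|\le1$. This gives
\begin{equation}\label{usmall}
\cP(|u_j|\le t)\le C(t+e^{-c_0m}).
\end{equation}
Consequently, in the range (\ref{range}),
\begin{equation}\label{generic}
\cP(\cG)\to1,\qquad \frac1{\min_j|u_j|}=O_P(m).
\end{equation}

\subsection{The scaling limit}

Given $(B,b,z)$, the pairs $(D_p,H_p)$ are independent and have a common law
$\nu_m$. It is the law of the two linear forms in $\bxi\in\R^{m+1}$ with
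coefficient vectors $(w,-1)/\sqrt m$ and $(h,0)/m$. This law remains random in
the limit.

To describe the limit, take the following independent variables: $R_1$ and $R_2$
with the $\chi_2$ law, $R_3$ with the $\chi_3$ law, an angle $\Theta$ uniform
on $(0,\pi/2)$, and a fair sign $\pm$. Let $\kappa_0=\sqrt{2e^{-\gamma}}$, where
$\gamma$ is Euler's constant, and define
\begin{equation}\label{YS}
Y=R_2\cos\Theta,\qquad
S=\sqrt{\frac2\pi}\,\frac{|\log(R_1\cos\Theta/\kappa_0)|}{R_1R_3},\qquad
\mu=\pm\,S\,\frac{\sqrt{R_1^2+R_2^2}}{R_2}\,\tan\Theta .
\end{equation}
Note that $Y$ has the law of $|G|$, and that $S>0$ almost surely.

\begin{lemma}\label{global}
As $m\to\infty$, the random measure $\nu_m$ converges in law to the conditional
distribution of $(G/Y,\ \mu G+SG')$ given $(Y,\mu,S)$. Here $(G,G')$ is
independent of $(Y,\mu,S)$.
\end{lemma}

The proof occupies Appendices A and B. Weak convergence is not enough for our
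purpose, because the smallest $|D_p|$ is of order $1/k$. The next lemma, proved
in Appendix C, reaches that scale.

\begin{lemma}\label{local}
Assume (\ref{range}). Let $v,a\in\R^{m+1}$ be deterministic vectors depending on
$m$, with $v/\|v\|$ regular. Suppose that
\[
(D,H)=(v^T\bxi,\,a^T\bxi)\Rightarrow(G/Y,\ \mu G+SG')
\]
for constants $Y\in(0,\infty)$, $\mu$ and $S$. If $s_m\to s$ and $s_m'\to s'$,
then
\[
k\,\cP\bigl(k|D|<s_m\sgn(D)H+s'_m\bigr)\ \to\
\sqrt{2/\pi}\;Y\,\E(sSG+s')_+ .
\]
\end{lemma}

We combine the two lemmas. By Skorokhod's representation and the
Borel--Cantelli lemma we may assume, along subsequences, that almost surely
$\nu_m$ converges and eventually comes from a regular direction. Lemma
\ref{local} then applies to almost every realization. The $k$ pairs are
conditionally independent, so bounded convergence gives
\begin{equation}\label{master}
\cP\bigl(k|D_p|\ge s_m\sgn(D_p)H_p+s_m'\ \text{for all }p\bigr)\ \to\
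\E\exp\Bigl(-\sqrt{2/\pi}\;Y\,\E_G(sSG+s')_+\Bigr).
\end{equation}
Here $\E_G$ averages over $G$ only. By (\ref{generic}), the same limit holds
conditionally on $\cG$. Our first result follows.

\begin{theorem}\label{main}
Let $\xi$ be even, with variance $\sigma^2\in(0,\infty)$. In the range
(\ref{range}),
\[
\sup_{\Delta\ge0}\Bigl|\cP(\Delta_{\min}>\Delta\mid\cE)
-e^{x_\Delta^2}\erfc(x_\Delta)\Bigr|\to0,
\qquad x_\Delta=\frac{(n-m)\Delta}{\sigma\sqrt{\pi m}} .
\]
\end{theorem}

\begin{proof}
Use Lemma \ref{gauge}, and (\ref{master}) with $s_m=0$ and $s_m'=\sqrt\pi\,x$.
For each $x\ge0$,
\[
\cP\bigl(k\Delta_{\min}/\sqrt{\pi m}\ge x\mid\cE\bigr)\to
\E e^{-\sqrt2\,x|G|}=e^{x^2}\erfc(x).
\]
The limit is the tail of a continuous probability distribution. Hence the
convergence is uniform, and holds with strict inequality as well.
\end{proof}

\section{Scaling functions for the computation time and the barrier}

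The other cases of (\ref{master}) describe the computation time. Put
\[
\eta_T=\frac{(n-m)(m+|\log\epsilon|)}{\sigma\sqrt m},\qquad
\lambda_m=\frac{|\log\epsilon|}{m+|\log\epsilon|}.
\]
The precision $\epsilon$ may depend on the size of the problem.

\begin{theorem}\label{time}
Let $\xi$ be even, with variance $\sigma^2\in(0,\infty)$. Assume (\ref{range})
and $\lambda_m\to\lambda\in[0,1]$. Let $Y,S,\mu$ be given by (\ref{YS}).
\begin{enumerate}
\item[(i)] For every $x>0$,
\begin{equation}\label{Tlaw}
\cP(T\le\eta_T/x\mid\cE)\ \to\
\E\exp\Bigl(-x\sqrt{2/\pi}\;Y\,\E_G\bigl((1-\lambda)SG+\lambda\bigr)_+\Bigr).
\end{equation}
For $|\log\epsilon|=o(m)$ the limit is $\E\, e^{-xYS/\pi}$.
\item[(ii)] If $\epsilon\le n^{-4}$, then (\ref{Tlaw}) also holds with the
arrival time $\tau$ in place of $T$.
\item[(iii)] Given $\cE$, we have $\beta_{\max}/m\to\infty$ in probability. If
$\xi$ is Gaussian, then
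\[
\frac{\beta_{\max}}{m\sqrt{2\log(n-m)}}\ \Rightarrow\ \sqrt{S^2+\mu_+^2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Under Lemma \ref{gauge}, the event $T\le\eta_T/x$ becomes the event in
(\ref{master}) with $s_m=x(1-\lambda_m)$ and $s_m'=x\lambda_m$.

(ii) Let $\alpha=B^{-1}N$. For a fixed basic set,
$\E(\|\alpha\|_{HS}^2\mid B)\le km\|B^{-1}\|^2$, which is $O_P(km^2)$ by (F1).
By Lemma \ref{gauge} and (\ref{generic}), at the optimum and given $\cE$,
\[
\|\alpha\|_{HS}^2=O_P(km^2),\qquad 1/\min_ju_j=O_P(m).
\]
Feasibility gives
$\|x_\cB(\tau)-u\|\le\|\alpha\|_{HS}\sqrt k\,\epsilon=O_P(n^{-2})$. With
probability tending to one this is less than $\frac12\min_ju_j$. In that case
\[
\max_p\bigl|(B^{-1}N_p)^T\log x_\cB(\tau)-\beta_p\bigr|
\le\frac{2\|\alpha\|_{HS}^2\sqrt k\,\epsilon}{\min_ju_j}
=O_P(k^{3/2}m^3\epsilon)=O_P(mn^{-1/2}).
\]
Define $T^\pm$ by adding $\pm mn^{-1/4}$ to every numerator in (\ref{defs}). At
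time $\tau$ all $x_p$ are at most $\epsilon$, and one of them equals $\epsilon$
unless $\tau=0$. So (\ref{formal}) gives $T^-\le\tau\le\max(T^+,0)$ with
probability tending to one. Replacing $T$ by $T^\pm$ in the proof of (i) changes
$s_m'$ by $o(1)$, and therefore does not change the limit.

(iii) Since $S>0$, the limit measure in Lemma \ref{global} gives positive mass
to the open set $\{\sgn(D)H>t\}$ for every $t>0$. There are $k\to\infty$
conditionally independent trials, so $\beta_{\max}/m\to\infty$.

For Gaussian data $\nu_m$ is itself Gaussian. Thus
$\sgn(D_p)H_p=\mu_m|G_p|+S_mG_p'$, where $(\mu_m,S_m)\Rightarrow(\mu,S)$ and the
$(G_p,G'_p)$ are independent standard Gaussian points in the plane. After
division by $\sqrt{2\log k}$, the set of these $k$ points converges in
probability to the unit disk in the Hausdorff metric. The maximum of
$\mu|t|+St'$ over $t^2+t'^2\le1$ is $(S^2+\mu_+^2)^{1/2}$.
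\end{proof}

\begin{remark}
The limit (\ref{Tlaw}) tends to $1$ as $x\to0$ and to $0$ as $x\to\infty$, so
$\eta_T$ is the exact order of $T$. For fixed $m/n$, any precision and any
constant $C$, it follows that $\cP(T\le Cm\log m\mid\cE)\to0$. The reason is
that the slowest coordinates have rates of order $m^{-1/2}$ but still face
barriers of order $m$. The estimate $\sqrt m\,|\log\epsilon|$ has the right
order only when $|\log\epsilon|$ is at least of order $m$.
\end{remark}

\section{An ensemble without universality}

We now show that Theorem \ref{main} is false if evenness is replaced by zero
mean. When $m/n$ is small, $\cE$ is exponentially rare. For a skewed law,
conditioning on $\cE$ can then favor directions of $(w,-1)$ for which the
central limit theorem fails.

\subsection{The distribution}

Let $U,U'$ be independent, with density $2\sin^2\pi t$ on $[1,2]$. Let
$(\xi^1,\xi^2,\xi^3)$ be a uniformly random permutation of $(U,U',-U-U')$. The
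variable $\xi^1$ is centered and has a $C^1$ density. It lies in $[1,2]$ with
probability $2/3$, and in $[-4,-2]$ otherwise. In this section $\xi$ is either
$\xi^1$ or $-\xi^1$. For a unit vector $v$ let $P(v)=\cP(v^T\bxi>0)$.

The first bound below is the averaging argument familiar from the
Manickam--Mikl\'os--Singhi problem. The second shows that near equality forces
a small density at zero.

\begin{lemma}\label{skew}
There is a constant $I$ such that, for every unit vector $v$ in any dimension
and every $t>0$,
\[
\tfrac13\le P(v)\le\tfrac23,\qquad
\cP(0<v^T\bxi\le t)\le2t\sqrt{I\bigl(\tfrac23-P(v)+t\sqrt I\bigr)} .
\]
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, we take $\xi=\xi^1$. Using independent
copies of the triple, put $Z_l=\sum_iv_i\xi_i^l$ for $l=1,2,3$. These variables
are exchangeable and sum to zero, so almost surely one or two of them are
negative. Let $Q(t)=\cP(Z_1\le t,\ Z_2<0)$. The expected number of negative
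$Z_l$ is $1+3Q(0)$, and hence $P(v)=\frac23-Q(0)\le\frac23$. Also
$P(v)=1-P(-v)\ge\frac13$.

The pair $(\xi^1,\xi^2)$ has a compactly supported $C^1$ density. Its Fisher
information $I$ is finite, since it is a finite mixture of invertible linear
images of $(U,U')$. Let $f$ be the density of $(Z_1,Z_2)$. The Blachman--Stam
inequality \cite{Bla} gives $\int\|\nabla f\|^2/f\le\sum_iv_i^2I=I$. By the
Cauchy--Schwarz inequality,
\[
Q'(t)=\int_{\{t_1<t,\ t_2<0\}}\partial_1f\ \le\sqrt{IQ(t)} .
\]
In particular $Q(t)\le Q(0)+t\sqrt I$, and therefore
$Q(t)-Q(0)\le t\,[I(Q(0)+t\sqrt I)]^{1/2}$. If $Z_1>0$, then $Z_2<0$ or $Z_3<0$.
Thus $\cP(0<Z_1\le t)\le2(Q(t)-Q(0))$.
\end{proof}

\subsection{The size of the dual solution}

Next we need a lower bound on $\|w\|$ that survives the conditioning. We obtain
it by treating $c$ as one more row of the constraint matrix. Write
$\hat w=(w,-1)$, computed at the optimum.

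\begin{lemma}\label{dual}
There is $\delta_1>0$ with the following property. For each $r_0\in(0,1/4)$
there is $r_1\in(0,r_0)$ such that, for all large $n$, some $m\in[r_1n,r_0n]$
and one of the two choices $\xi=\pm\xi^1$ satisfy
\[
\cP(\cE)\ge\frac{\delta_1}6\Bigl(\frac23\Bigr)^n,\qquad
\cP\bigl(\|\hat w\|\ge\sqrt{\delta_1m}\mid\cE\bigr)\ge\frac{\delta_1}6 .
\]
\end{lemma}

\begin{proof}
Consider a system $\tilde Ax=\tilde b$, $x\ge0$, with $d\le n$ rows and i.i.d.\
data. Let $\cI_d$ be the event that it is infeasible, and let $q_d=\cP(\cI_d)$.
As rows are added these events increase. The numbers $q_d$ are the same for both
choices of sign.

Put $K=\{v\in\R^d:\tilde A^Tv\ge0\}$. By Farkas' lemma, $\cI_d$ holds exactly
when some $v\in K$ has $\tilde b^Tv<0$. Since $\tilde b$ is independent of $K$,
Lemma \ref{skew} gives
\begin{equation}\label{Kq}
\tfrac13\cP(K\ne\{0\})\le q_d\le\cP(K\ne\{0\}).
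\end{equation}
Almost surely, a nonzero $K$ has an extreme ray, which is orthogonal to $d-1$
linearly independent columns of $\tilde A$. A union bound over these columns,
together with $q_d\ge q_1$, gives
\begin{equation}\label{qup}
\tfrac13(2/3)^n\le q_d\le2\binom n{d-1}(2/3)^{n-d+1}.
\end{equation}

\emph{Step 1: choice of $m$.} Take $d=\lfloor r_0n\rfloor$ and $\xi=\xi^1$. We
use the estimate of Mendelson, Pajor and Tomczak-Jaegermann for kernels of
subgaussian matrices \cite[Theorem A, applied to the $\ell_1$ ball]{MPT}. With
probability at least $1/2$, every $x$ annihilated by rows $2,\dots,d$ of
$\tilde A$ satisfies
\[
\|x\|\le C_1\sqrt{\log(en/d)/d}\ \|x\|_1 ,
\]
where $C_1\ge1$ depends only on the law of $\xi^1$.

Let $l=\lfloor d/(36C_1^2\log(en/d))\rfloor$, and suppose in addition that the
first row has exactly $l$ negative entries. If $x\ge0$ is annihilated by the
other rows, its mass on these $l$ positions is at most
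$\sqrt l\,\|x\|\le\|x\|_1/6$. Its product with the first row is then at least
$(\frac56-\frac46)\|x\|_1$. So $\tilde Ax=0$ has no nonzero solution $x\ge0$,
and Gordan's alternative gives $K\ne\{0\}$. For large $n$ we obtain
\[
q_d\ge\frac16\Bigl(\frac23\Bigr)^n\binom nl2^{-l}
\ge\frac16\Bigl(\frac23\Bigr)^n\Bigl(\frac{en}d\Bigr)^l
\ge\frac16\Bigl(\frac23\Bigr)^ne^{c_1d},\qquad c_1=\frac1{72C_1^2}.
\]

By (\ref{qup}) we can choose $r_1\in(0,r_0)$ so small that
$q_{\lceil r_1n\rceil}\le(2/3)^ne^{c_1d/3}$ for large $n$. Then
$q_d/q_{\lceil r_1n\rceil}\ge e^{c_1d/2}$ for large $n$. Hence some
$m\in[r_1n,d)$ has $q_{m+1}\ge e^{c_1/2}q_m$, that is,
\begin{equation}\label{jump}
q_{m+1}-q_m\ge2\delta_1q_{m+1},\qquad 2\delta_1=1-e^{-c_1/2}.
\end{equation}
Note that $\delta_1$ does not depend on $r_0$.

\emph{Step 2: exchangeability of the rows.} Now let $\tilde A$ be $A$ with the
row $c^T$ appended, and let $\tilde b$ be $b$ with one independent entry
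appended. On $\cI_{m+1}$, the function $-\tilde b^Tv$ has a positive maximum $M$
over the unit vectors of $K$, attained at a unique vector $v^0$. The rows are
exchangeable, so
\[
\E\bigl[(v^0_{m+1})^2;\,\cI_{m+1}\bigr]=\frac{q_{m+1}}{m+1}.
\]
By Markov's inequality and (\ref{jump}), the event
\[
(\cI_{m+1}\setminus\cI_m)\cap\{(v_{m+1}^0)^2\le1/(\delta_1m)\}
\]
has probability at least $\delta_1q_{m+1}$. On this event $v^0_{m+1}\ne0$, since
otherwise $v^0$ would certify $\cI_m$. Negating all data preserves the event and
negates $v^0$. So for one choice of the sign of $\xi$, its part with
$v^0_{m+1}<0$ has probability at least $\delta_1q_{m+1}/2$.

On that part (\ref{LP}) is feasible. Its dual problem is to minimize
$\tilde b^Tv$ over $v\in K$ with $v_{m+1}=-1$, and $v^0/|v^0_{m+1}|$ is feasible
for it. Thus $\cE$ holds almost surely, and $\hat w$ is the dual optimum. The
optimality of $\hat w$ and the definition of $M$ give
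\[
\frac M{|v^0_{m+1}|}\le-\tilde b^T\hat w\le M\|\hat w\| .
\]
Therefore $\|\hat w\|\ge\sqrt{\delta_1m}$. The bound on $\cP(\cE)$ follows from
(\ref{qup}). The conditional bound follows because
$\cP(\cE)\le\cP(K\ne\{0\})\le3q_{m+1}$ by (\ref{Kq}).
\end{proof}

\begin{theorem}\label{counter}
There are a bounded centered variable $\xi$ with a $C^1$ density, and a constant
$\delta_0>0$, with the following property. For every $x>0$ there are
$r\in(0,1)$ and a sequence of sizes with $n\to\infty$ and $m/n\to r$, along
which
\[
\cP\bigl((n-m)\Delta_{\min}/\sqrt m>x\mid\cE\bigr)\ge\delta_0 .
\]
Since $e^{t^2}\erfc(t)\to0$ as $t\to\infty$, formula (\ref{law}) fails along
this sequence when $x$ is large.
\end{theorem}

\begin{proof}
Given $x$, choose $\delta\in(0,1/3)$ with $6x\sqrt{I\delta/\delta_1}\le1/2$. Put
$v=\hat w/\|\hat w\|$. A union bound over basic sets gives
\[
\cP\bigl(\cE,\ P(v)<\tfrac23-\delta\bigr)\le\binom nm\bigl(\tfrac23-\delta\bigr)^{n-m}.
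\]
Choose $r_0$ so small that this is $o((2/3)^n)$ uniformly for $m\le r_0n$. Take
$m$ and the sign of $\xi$ from Lemma \ref{dual}. Given $\cE$, with probability
at least $\delta_1/6-o(1)$ we have both $P(v)\ge\frac23-\delta$ and
$\|\hat w\|\ge\sqrt{\delta_1m}$.

Condition further on the optimal set and on such a value of $(B,b,z)$. The
variables $\Delta_p/\|\hat w\|$ then have the law of $v^T\bxi$ conditioned to be
positive. Use Lemma \ref{skew} with $t=x/(k\sqrt{\delta_1})$. The conditional
probability that some $\Delta_p$ is at most $x\sqrt m/k$ is bounded by
\[
6kt\sqrt{I(\delta+t\sqrt I)}=6x\sqrt{I\delta/\delta_1}+o(1)\le\tfrac12+o(1).
\]
The claimed inequality therefore holds for large $n$, with
$\delta_0=\delta_1/13$.

Pass to a subsequence on which the sign is constant and $m/n$ converges in
$[r_1,r_0]$. One of the two signs is obtained for infinitely many integers $x$.
By monotonicity in $x$, that sign works for every $x$.
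\end{proof}

\section{Summary and discussion}

For even data of finite variance, the convergence rate and the computation time
of the Faybusovich flow have the same scaling functions as for Gaussian data.
Both come from the single limit (\ref{master}). The rate obeys the law found in
\cite{BFFS}, while the time and the barrier grow faster than was conjectured
there. The difference is hard to see numerically: for the sizes simulated in
\cite{BFFS}, the ratio of $m^{3/2}$ to $m\log m$ stays between $1.4$ and $2.3$.

Some questions remain. Theorem \ref{counter} concerns small ratios $m/n$. It
does not decide whether (\ref{law}) holds without evenness at $n=2m$, nor
whether the same function can be retained with a different scale factor. We
have found the exact scale of $\beta_{\max}$ only for Gaussian data. Finally,
we have related the arrival time $\tau$ to $T$ only for $\epsilon\le n^{-4}$. At
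coarser precision the two may behave differently.

\appendix

\section{The kernel of a random matrix}

Fix $q\ge1$, and let $M$ be an $m\times(m+q)$ matrix of independent copies of
$\xi$. By (F1) it has rank $m$, except with exponentially small probability. In
that case choose an orthonormal basis of $\ker M$ uniformly at random, and use
it as the columns of a matrix $V$. Let $g_i^T$ be the $i$th row of $\sqrt m\,V$.
If the rank is smaller, put $g_i=0$. The vectors $g_i\in\R^q$ are exchangeable
and $\|g_i\|^2\le m$. On the event of full rank,
\begin{equation}\label{frame}
\sum_iM_ig_i^T=0,\qquad \frac1m\sum_ig_ig_i^T=\mathrm{Id}_q .
\end{equation}

\begin{lemma}\label{kernel}
As $m\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] The variables $\|g_1\|^2$ are uniformly integrable, and
$\max_i\|g_i\|/\sqrt m\to0$ in probability.
\item[(b)] Any fixed number of the $g_i$ converge in law to independent standard
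Gaussian vectors. The empirical law of the $g_i$ converges in probability to the
standard Gaussian law.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L=q+3$. Let $\Pi$ be the projection onto the orthogonal complement of
the $m-3$ columns $M_i$ with $i>L$. Put
\[
\delta=\|\Pi M_1\|,\qquad Z=\sum_{i=2}^L\|\Pi M_i\|^2,\qquad
\Omega=\{\operatorname{rank}\Pi=3,\ \delta\ge1/m\}.
\]
By (F1) and (F3), $\cP(\Omega^c)=O(m^{-3})$.

We first show that $W=Z\delta^{-2}1_\Omega$ is uniformly integrable. Given $\Pi$
of rank three, $Z$ is independent of $\delta$. It is a sum of $3(L-1)$ squares
as in (\ref{UI}), so $\E[Z;Z>t\mid\Pi]\to0$ uniformly as $t\to\infty$. A dyadic
decomposition and (F3) give $\E[\delta^{-2};\Omega]\le C$ and
$\E[\delta^{-2};\Omega,\,\delta<1/t]\le C/t$. Since $W>t^3$ implies $Z>t$ or
$\delta<1/t$, the claim follows.

By exchangeability and (\ref{frame}), $\E(\|g_i\|^2\mid g_1)\le q$ for $i\ge2$.
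So, given $g_1$, the event $\sum_{i=2}^L\|g_i\|^2\le2Lq$ has probability at
least $1/2$. On this event, applying $\Pi$ to the first identity in
(\ref{frame}) and using the Cauchy--Schwarz inequality gives
$\delta^2\|g_1\|^2\le2LqZ$. Therefore
\[
\E\bigl[\|g_1\|^2;\ \|g_1\|^2>t\bigr]\le
2\,\E[2LqW;\ 2LqW>t]+2m\,\cP(\Omega^c).
\]
This proves uniform integrability. It implies
$m\,\cP(\|g_1\|^2>tm)\to0$ for every $t>0$, and a union bound finishes (a).

(b) Now fix any $L>q$. With probability tending to one, the columns $M_i$ with
$i>L$ are linearly independent. Their orthogonal complement is the kernel of an
$(m+q-L)\times m$ i.i.d.\ matrix. By (a), it has an orthonormal basis matrix
$V'$ whose largest row norm tends to zero in probability. This matrix is
independent of $M_1,\dots,M_L$. By Lindeberg's theorem,
$\Xi=V'^T(M_1,\dots,M_L)$ converges in law to a standard Gaussian
$(L-q)\times L$ matrix.

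Let $\Gamma_L$ have rows $g_1^T,\dots,g_L^T$. Restriction to the first $L$
coordinates maps $\ker M$ bijectively onto $\ker\Xi$. Hence
$O=\Gamma_L(\Gamma_L^T\Gamma_L)^{-1/2}$ is an orthonormal basis of $\ker\Xi$.
Given $M$ it is uniformly distributed among such bases, because $V$ is invariant
in law under right multiplication by orthogonal matrices. So $O$ converges in
law to a uniformly random orthonormal $q$-frame in $\R^L$.

For a bounded function $f$, exchangeability shows that the averages of $f(g_i)$
over $i\le L$ and over all $i$ differ in $L^1$ by at most $\sup|f|/\sqrt L$.
Truncation, (a) and (\ref{frame}) then give
\[
\lim_{L\to\infty}\limsup_{m\to\infty}
\E\bigl\|L^{-1}\Gamma_L^T\Gamma_L-\mathrm{Id}_q\bigr\|=0 .
\]
Write $\Gamma_L=\sqrt L\,O\,(L^{-1}\Gamma_L^T\Gamma_L)^{1/2}$. As $L\to\infty$,
any fixed number of rows of $\sqrt L$ times a uniform $q$-frame converge to
independent standard Gaussian vectors. Letting first $m\to\infty$ and then
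$L\to\infty$ proves the first assertion. The second follows from the case of two
vectors, by computing the mean and variance of an empirical average.
\end{proof}

\section{The limit of the conditional law}

In this appendix we prove Lemma \ref{global}. We first show that the limit does
not depend on $\xi$, and then compute it for Gaussian data.

\subsection{Reduction to the Gaussian ensemble}

Fix $q\ge2$ and apply Lemma \ref{kernel} to $M=(b,N_1,\dots,N_{q-1},B)$. Let
$a_j=(a_{j0},\dots,a_{j,q-1})^T$ be the $j$th row of
$B^{-1}(b,N_1,\dots,N_{q-1})$, so that $a_{j0}=u_j$. By (\ref{frame}),
\[
a_j=-\Gamma_q^{-T}g_{q+j},\qquad
\frac1m\sum_ja_ja_j^T=\Gamma_q^{-T}\Gamma_q^{-1}-\frac1m\mathrm{Id}_q .
\]
The last matrix converges in law to a random positive definite matrix $\Sigma$,
whose law does not depend on $\xi$. Jointly with this, the empirical law of the
$a_j$ converges to $N(0,\Sigma)$, and $\max_j\|a_j\|/\sqrt m\to0$. For
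$1\le p<q$ we have
\[
D_p=\frac1{\sqrt m}\Bigl(\sum_jz_ja_{jp}-y_p\Bigr),\qquad
H_p=\frac1m\sum_j\ell(a_{j0})a_{jp}.
\]
Since $z$ is independent of $M$, Lindeberg's theorem applies to $(D_p)_{p<q}$
conditionally on $M$. The limit is centered Gaussian with covariances
$\Sigma_{pp'}$.

For $H_p$ we must control the logarithm. By (\ref{usmall}), all $|u_j|$ exceed
$m^{-2}$ with probability tending to one, and
$\E[\ell(u_j)^4;\ m^{-2}\le|u_j|\le1]\le C$. For $|t|\ge1$ we have
$\ell(t)^4\le Ct^2$. Thus $m^{-1}\sum_j\ell(u_j)^4=O_P(1)$, and H\"older's
inequality gives $m^{-1}\sum_j|\ell(a_{j0})a_{jp}|^{4/3}=O_P(1)$. The summand is
continuous almost everywhere, so $H_p$ converges, jointly with the above, to the
corresponding Gaussian expectation.

To evaluate it, put $X=\Sigma_{00}^{-1/2}$, which is the limit of
$X_m=\sqrt m/\|u\|$. Differentiating $\E|G|^t$ at $t=1$ gives
$\E|G|\log|G|=\sqrt{2/\pi}\log\kappa_0$. Gaussian regression on the coordinate
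with index $0$ now yields
\begin{equation}\label{Hlimit}
H_p\Rightarrow\rho(X)\Sigma_{0p},\qquad
\rho(X)=\sqrt{2/\pi}\;X\log(\kappa_0/X).
\end{equation}

We have shown that, for every $q$, the array $(D_p,H_p)_{p<q}$ has a limit law
independent of $\xi$. Its entries are conditionally i.i.d.\ with law $\nu_m$. So
the measures $\E\nu_m$ are tight, and all mixed moments
$\E\prod_p\int f_p\,d\nu_m$ converge for bounded continuous $f_p$. It follows
that $\nu_m$ converges in law to a random measure whose law is independent of
$\xi$.

\subsection{The Gaussian computation}

Let $\xi$ be Gaussian. Then $\nu_m$ is centered Gaussian, and its covariance is
the Gram matrix of $(w,-1)/\sqrt m$ and $(h,0)/m$. Since
$u^TB^{-1}N_1/m\Rightarrow\Sigma_{01}$ jointly with (\ref{Hlimit}), we have
$(h-\rho(X_m)B^{-T}u)^TN_1/m\to0$ in probability. As $N_1$ is an independent
Gaussian vector, this means
\begin{equation}\label{hu}
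\|h-\rho(X_m)B^{-T}u\|/m\to0\qquad\text{in probability}.
\end{equation}
It remains to find the joint limit of $X_m$, of $Y_m=\sqrt m/\|w\|$, and of the
components of $B^{-T}u$ along $w$ and orthogonal to $w$.

Substituting $b=Bu$ and $z=B^Tw$ shows that $(B,u,w)$ has density proportional
to
\[
(\det B)^2\exp\bigl(-\tfrac12(\|B\|_{HS}^2+\|Bu\|^2+\|B^Tw\|^2)\bigr).
\]
Choose orthonormal bases of the domain and range of $B$ that begin with
$u/\|u\|$ and $w/\|w\|$, respectively. In these bases write
\[
B=\begin{pmatrix}a&f^T\\ f'&B'\end{pmatrix},\qquad
\kappa=a-f^TB'^{-1}f' .
\]
Then $\det B=\kappa\det B'$, and
\begin{equation}\label{schur}
B^{-T}u=\frac{\|u\|}\kappa\,\bigl(1,\,-B'^{-T}f\bigr).
\end{equation}

First omit the factor $\kappa^2$ from the density. Given $u$ and $w$, the four
blocks are then independent. The entries of $a$, $f$ and $f'$ are centered
Gaussian, with variances
\[
(1+\|u\|^2+\|w\|^2)^{-1},\qquad(1+\|w\|^2)^{-1},\qquad(1+\|u\|^2)^{-1}.
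\]
Because of the weight $(\det B')^2$, the matrix $B'^TB'$ is Wishart of dimension
$m-1$ with $m+1$ degrees of freedom. Hence $\zeta=\|f\|/\|B'^{-T}f\|$ has the
$\chi_3$ law and is independent of $f$ \cite[Theorem 3.2.12]{Mui}. Write
$\|f\|^2=mJ/(1+\|w\|^2)$, where $mJ$ has the $\chi^2_{m-1}$ law. Given
$X_m=X$, $Y_m=Y$, $\zeta$ and $J$, the variable $\kappa$ is centered Gaussian
with variance $\omega^2/m$, where
\[
\omega^2=\frac1{m^{-1}+X^{-2}+Y^{-2}}
+\frac J{\zeta^2(m^{-1}+X^{-2})(m^{-1}+Y^{-2})}.
\]

Now restore the factor $\kappa^2$. This makes $\sqrt m\,\kappa=\pm\,\omega R_3$,
with an independent $\chi_3$ variable $R_3$ and an independent fair sign. It
also multiplies the density of the other variables by $\omega^2$. After
integration over $a,f,f'$ and over the directions of $u$ and $w$, the density of
$(X_m,Y_m,\zeta)$ is proportional to
\[
\frac{\bigl[(1+X^2/m)(1+Y^2/m)\bigr]^{-(m-1)/2}}
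{X^2Y^2\,(m^{-1}+X^{-2}+Y^{-2})^{1/2}}\;\zeta^2e^{-\zeta^2/2}\;\bar\omega^2 ,
\]
where $\bar\omega^2$ is $\omega^2$ with $J$ replaced by $(m-1)/m$. This
expression converges pointwise to
\begin{equation}\label{dens}
\frac{XY(X^2+Y^2+\zeta^2)}{(X^2+Y^2)^{3/2}}\;e^{-(X^2+Y^2+\zeta^2)/2},
\qquad X,Y,\zeta>0 .
\end{equation}
For large $m$ it is bounded by (\ref{dens}) with $e^{-(X^2+Y^2)/2}$ replaced by
$C(1+X^2)^{-2}(1+Y^2)^{-2}$, which is integrable. So the normalized densities
converge. The weight $\omega^2$ is affine in $J$ with nonnegative coefficients,
so we still have $J\to1$ in probability.

Substitute
\[
X=R_1\cos\Theta,\qquad Y=R_2\cos\Theta,\qquad
\zeta=\sqrt{R_1^2+R_2^2}\,\sin\Theta .
\]
The Jacobian is $\sqrt{R_1^2+R_2^2}\cos\Theta$, and (\ref{dens}) becomes
$R_1R_2e^{-(R_1^2+R_2^2)/2}\,dR_1\,dR_2\,d\Theta$. These are the independent
variables of (\ref{YS}). In the limit $\omega=XY/(\zeta\cos\Theta)$ and
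$\|B'^{-T}f\|=Y/\zeta$. By (\ref{schur}), the component of $B^{-T}u/m$ along
$w$, and the length of its component orthogonal to $w$, converge to
\[
\pm\frac\zeta Y\cdot\frac{\cos\Theta}{X^2R_3}\qquad\text{and}\qquad
\frac{\cos\Theta}{X^2R_3}.
\]
By (\ref{hu}), the corresponding limits for $h/m$ are obtained on multiplying by
$|\rho(X)|$; the sign of $\rho(X)$ is absorbed in the fair sign. They are $\mu$
and $S$. This proves Lemma \ref{global}. \qed

\section{The local limit theorem}

Here we prove Lemma \ref{local}, using band-limited test functions as in the
classical local limit theorem \cite[Chapter 10]{Bre}. Constants may depend on
the given sequences.

By (\ref{UI}), the convergence in law of $(D,H)$ implies that $\|v\|\to1/Y$ and
that $\|a\|$ is bounded. Fix $\eta\in\R$ and $K>0$. Regularity, (\ref{prod}) and
(\ref{sub}) give, for large $m$ and $|\theta|\le Kk$,
\begin{equation}\label{dom}
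\bigl|\E e^{i\theta D+i\eta H}\bigr|\le Ce^{-c_0\min(\theta^2,m)},\qquad
\bigl|\E H^2e^{i\theta D}\bigr|\le C(1+\theta^2)e^{-c_0\min(\theta^2,m)} .
\end{equation}
For the second bound, expand $H^2=\sum_{j,l}a_ja_l\xi_j\xi_l$ and use
$|\E\,\xi e^{it\xi}|\le|t|$. With (\ref{prod}) for $|J|\le2$, the diagonal and
off-diagonal terms together are at most
$\|a\|^2(1+\theta^2\|v\|^2)e^{1-\Psi(\theta v)}$. Since $\log k=o(m)$, the
integrals of both bounds in (\ref{dom}) over $\sqrt m\le|\theta|\le Kk$ tend to
zero.

Let $F$ be continuous and integrable, and suppose that
$\hat F(\theta)=\int F(t)e^{-i\theta t}dt$ has compact support. Fourier
inversion, (\ref{dom}) and dominated convergence give
\begin{align*}
k\,\E\bigl[F(kD)e^{i\eta H}\bigr]
&=\frac1{2\pi}\int\hat F(\theta/k)\,\E e^{i\theta D+i\eta H}\,d\theta\\
&\to\frac{\hat F(0)}{2\pi}\int e^{-(\theta/Y+\mu\eta)^2/2-S^2\eta^2/2}\,d\theta
=\frac Y{\sqrt{2\pi}}\,\hat F(0)\,e^{-S^2\eta^2/2}.
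\end{align*}
Apply this to $F(t)=F_0(t)e^{i\eta't}$, where
$F_0(t)=t^{-2}(\sin^2t+\sin^2\sqrt2\,t)$ is strictly positive. By L\'evy's
continuity theorem, the measures $k\,\cP((kD,H)\in\cdot\,)$ converge weakly
after multiplication by $F_0$. Dividing by $F_0$, we obtain the vague convergence
\begin{equation}\label{vague}
k\,\cP\bigl((kD,H)\in\cdot\,\bigr)\ \to\ \frac Y{\sqrt{2\pi}}\,dt\otimes N(0,S^2).
\end{equation}

The set $\{(t,t'):|t|<s\sgn(t)t'+s'\}$ has limit measure
$\sqrt{2/\pi}\,Y\,\E(sSG+s')_+$. Its boundary lies in the three lines $t=0$ and
$t=st'\pm s'$, which are null sets for that measure. So (\ref{vague}) gives the
asserted limit, including the replacement of $s,s'$ by $s_m,s'_m$, provided that
large values of $|H|$ contribute negligibly.

To check this, note that $1_{[-1,1]}\le CF_0$. For $t\ge1/k$, the second bound
in (\ref{dom}) gives
\[
\E[H^2;\,|D|\le t]\le
Ct\int|\hat F_0(t\theta)|\,\bigl|\E H^2e^{i\theta D}\bigr|\,d\theta\le Ct .
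\]
On the event in the lemma, $2^l<|H|\le2^{l+1}$ with $l\ge0$ implies
$|D|\le C2^l/k$. The contribution of $|H|>2^L$ is therefore at most
\[
k\sum_{l\ge L}4^{-l}\,\E\bigl[H^2;\,|D|\le C2^l/k\bigr]\le C2^{-L},
\]
uniformly in large $m$. Letting $L\to\infty$ completes the proof. \qed

\end{document}
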